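\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uL}{\underline{L}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SI}{\operatorname{SI}}
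\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfk}{\mathbf{k}}

\title{Traceless Symplectic Instanton Homology is Framed Instanton Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horton used the traceless character variety of a thrice-punctured Heegaard surface to define a Lagrangian Floer invariant $\SI(Y)$ of closed, oriented $3$-manifolds, and conjectured that it agrees with a Floer homology from Yang-Mills theory. We prove this conjecture: for every $Y$ and every $\SO(3)$-bundle on $Y$, his {\bf symplectic instanton homology} is isomorphic to the framed instanton homology of Kronheimer and Mrowka. The isomorphism holds over $\Z$ and respects the relative $\Z/2$-gradings. The new ingredient is a purely symplectic comparison between the traceless character variety and the moduli space of flat connections on a nontrivial $\SO(3)$-bundle, for which the Atiyah-Floer conjecture is a theorem of Daemi, Fukaya, and Lipyanskiy.
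\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The {\bf Atiyah-Floer conjecture} \cite{atiyah} predicts that the instanton homology \cite{floer} of a $3$-manifold $Y$ can be computed from a Heegaard splitting, as the Floer homology of two Lagrangians in the $\SU(2)$-character variety of the Heegaard surface. Reducible representations make this character variety singular. A common response is to add something to the surface near a basepoint so that no reducibles remain, and different additions lead to different invariants.

Horton \cite{horton} adds three punctures, around which the holonomy is required to be traceless. A Heegaard splitting of genus $g$ then gives two Lagrangians in a smooth monotone symplectic manifold $\scrR_{g,3}$. His main theorem is that their Floer homology $\SI(Y)$ depends only on $Y$, and he extends it to an invariant $\SI(Y,\omega)$ for each $\omega\in H_1(Y;\F_2)$. He also conjectures that his theory has a gauge theoretic counterpart, and proposes the framed instanton homology of Kronheimer and Mrowka \cite{KM}. This group, denoted $I^\#(Y,\omega)$ in \cite{scaduto}, is defined by counting instantons over $\R\times(Y\# T^3)$.

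Two other constructions are in use. Manolescu and Woodward \cite{MW} work in an extended moduli space, while Wehrheim and Woodward \cite[Definition 4.4.1]{WWcoprime} add a torus carrying a nontrivial $\SO(3)$-bundle. Daemi, Fukaya, and Lipyanskiy \cite{DFL} proved that the torus-summed theory is isomorphic to $I^\#$, and Wuebben \cite{wuebben} has recently compared the cobordism maps on the two sides of their isomorphism. These results do not allow traceless punctures. Daemi and Scaduto \cite{DS} conjecture an Atiyah-Floer isomorphism for surfaces with any odd number of traceless punctures, with singular instanton homology on the gauge side, and they prove the lower bound for Lagrangian intersection numbers that it would imply. To our knowledge, it has not been known whether $\SI(Y)$ and $I^\#(Y)$ always have the same rank. We prove the following.

\begin{thm}\label{thm:main}
For every closed, connected, oriented $3$-manifold $Y$ and every $\omega\in H_1(Y;\F_2)$, there is an isomorphism of relatively $\Z/2$-graded abelian groups
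\[
\SI(Y,\omega)\cong I^\#(Y,\omega).
\]
\end{thm}

The proof applies to each Heegaard diagram separately, so it also recovers the invariance of $\SI(Y,\omega)$ up to isomorphism. It does not require extending the analysis of \cite{DFL} to singular connections. Write $L^S_\alpha,L^S_\beta\subset M^S_g=\scrR_{g,3}$ for Horton's Lagrangians and $L^T_\alpha,L^T_\beta\subset M^T_g$ for the torus-summed ones, with $\omega$ incorporated in the $\alpha$-handlebody. Theorem \ref{thm:main} follows from \cite{DFL} and the next result.

\begin{thm}\label{thm:comparison}
For every pointed Heegaard diagram and every $\omega$, there is an isomorphism of relatively $\Z/2$-graded abelian groups
\[
\HF(L^S_\alpha,L^S_\beta)\cong\HF(L^T_\alpha,L^T_\beta).
\]
\end{thm}

For $g\geq1$ the two ambient manifolds are not even homotopy equivalent, their second Betti numbers being $4$ and $1$. We relate them by adding the punctures and the torus \emph{at the same time}, which produces a third moduli space $Z_g$. One quilted Floer complex involving $Z_g$ can then be simplified in two ways, and this gives a homotopy equivalence
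\begin{equation}\label{eq:idea}
\CF(L^S_\alpha,L^S_\beta)\otimes\CF(P,K)\simeq\CF(L^T_\alpha,L^T_\beta)\otimes\CF(P,K).
\end{equation}
Here $P\cong\SO(3)$ and $K\cong S^3$ are Lagrangians in the $6$-manifold $Z_0$ which do not depend on $Y$. The equivalence would say nothing if the second factor were acyclic. We choose $K$ to meet $P$ in a circle, and use a symplectic involution reflecting this circle to show that the differential of $\CF(P,K)$ vanishes over $\Z$ for a suitable spin structure. Finally, the action filtration lets us cancel the second factor without losing the torsion or the grading.

The splitting in \eqref{eq:idea} is modeled on the proofs of the K\"unneth formula by Horton \cite[Section 9.1]{horton} and Cazassus \cite{cazassus}. Cancelling holomorphic curves in pairs is also a familiar device, usually applied with an anti-symplectic involution \cite{FOOOinv}.

Besides \cite{DFL}, our main outside input is the geometric composition theorem of Wehrheim and Woodward with integer coefficients, on which \cite{horton} also relies. It is stated in Appendix \ref{sect:quilts}. We make no claim that our isomorphism commutes with cobordism maps, and we do not address the conjecture of \cite{DS} for general tangles. Two consequences of Theorem \ref{thm:main} are given in Section \ref{sect:computations}.

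\section{Symplectic Geometry of Three Flat Moduli Spaces}

We identify $\SU(2)$ with the unit quaternions, so that the traceless elements form the sphere $S^2$ of unit imaginary quaternions. The group $\SO(3)=\SU(2)/\{\pm1\}$ always acts by conjugation.

\subsection{Holonomy Descriptions}

Consider the following three spaces, each with an equivariant map to $\SU(2)$:
\begin{align*}
D&=\SU(2)^{2g}, & \mu(A_1,B_1,\dots,A_g,B_g)&=\textstyle\prod_{k=1}^g[A_k,B_k],\\
X_T&=\SU(2)^2, & \Phi_T(U,V)&=-UVU^{-1}V^{-1},\\
X_S&=(S^2)^3, & \Phi_S(C_1,C_2,C_3)&=C_1C_2C_3.
\end{align*}
The letter $F$ will denote one of the symbols $S$, $T$, and $F'$ will denote the other. Define
\begin{align*}
M^F_g&=\{(a,y)\in D\times X_F\mid\mu(a)\Phi_F(y)=1\}/\SO(3),\\
Z_g&=\{(a,y_T,y_S)\in D\times X_T\times X_S\mid\mu(a)\Phi_T(y_T)\Phi_S(y_S)=1\}/\SO(3).
\end{align*}
Thus $M^S_g=\scrR_{g,3}$, and $M^T_g$ is the moduli space of flat connections on the nontrivial $\SO(3)$-bundle over $\Sigma_{g+1}$, modulo determinant one gauge transformations. Changing the sign of $C_1$ identifies $Z_g$ with $\scrR_{g+1,3}$.

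If all entries of a tuple commute, then $\mu=1$, $\Phi_T=-1$, and $\Phi_S$ is traceless. No such tuple satisfies any of the defining equations. Hence the $\SO(3)$-actions are free, the equations are cut out transversely, and the quotients are closed manifolds with $\dim M^F_g=6g$ and $\dim Z_g=6g+6$. They are connected and simply connected, and $\pi_2(M^T_g)\cong\Z$ for $g\geq1$ (see \cite[Section 2.3]{horton} and \cite[Section 2.2]{DFL}).

Put $O_F=\Phi_F^{-1}(1)$. The set $O_T$ consists of the orthonormal pairs $(U,V)$ of imaginary quaternions, and $O_S$ consists of the triples $(C_1,C_2,-C_1C_2)$ with $(C_1,C_2)$ such a pair. Each $O_F$ is therefore a single free orbit, and $M^F_0$ is a point.

\subsection{Symplectic Forms}

We use the description of the Atiyah-Bott form $\Omega$ in \cite[Sections 5, 6, and 9]{AMM}. Each of $D$, $X_T$, $X_S$ is a quasi-Hamiltonian space, with an invariant $2$-form and the moment map displayed above. (Multiplying a moment map by $-1$ preserves the axioms.) The product of two such spaces has moment map $\Phi_1\Phi_2$ and $2$-form
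\begin{equation}\label{eq:fusion}
\Omega_1+\Omega_2+\tfrac12\langle\Phi_1^*\theta\wedge\Phi_2^*\bar\theta\rangle,
\end{equation}
where $\theta,\bar\theta$ are the Maurer-Cartan forms. On the level set of $1$, this form is the pullback of $\Omega$ from the quotient. All these $2$-forms are unchanged when any of the variables is multiplied by $-1$.

Call a submanifold of one of the three factors {\bf null} if the moment map of that factor equals $1$ on it and the $2$-form vanishes on it. Formula \eqref{eq:fusion} gives the following at once.

\begin{lem}\label{lem:delete}
If one factor of a product is restricted to a null submanifold, then the $2$-form and the moment map become the pullbacks of those on the product of the remaining factors. \qed
\end{lem}

The orbits $O_F$ are null, since their $2$-forms are pulled back from the point $M_0^F$.

The manifolds $\scrR_{g,3}$ are monotone with a constant independent of $g$ \cite[Section 2.4]{horton}. We rescale all forms by one common factor so that $[\Omega]=c_1$ on $M^S_g$ and $Z_g$. We will see in Proposition \ref{prop:corr} that this equality then holds on $M^T_g$ too.

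\subsection{The Adjoint Bundle}\label{sect:adjoint}

On each of our quotients, let $\E$ be the oriented rank $3$ bundle associated to the representation $\su(2)$ of $\SO(3)$. Equivariantly, $T\SU(2)$ and $TS^2\oplus\R$ are product bundles with fiber $\su(2)$. So are the normal bundle of each level set and the tangent bundle along the orbits. Consequently there are stable isomorphisms
\begin{equation}\label{eq:stable}
TM^S_g\sim\E^{\oplus(2g+1)},\qquad TM^T_g\sim\E^{\oplus2g},\qquad TZ_g\sim\E^{\oplus(2g+3)}.
\end{equation}
In particular $w_2(\E)\equiv c_1\pmod 2$ on $M^S_g$.

Fix a point in each $O_F$. On any locus where $y_F\in O_F$, every class has a unique representative in which $y_F$ is the chosen point. This gives a trivialization $t_F$ of $\E$ over that locus.

\section{Lagrangians and Correspondences for Heegaard Splittings}

\subsection{Handlebody Lagrangians}

Fix a pointed Heegaard diagram $(\Sigma_g,\boldsymbol\alpha,\boldsymbol\beta,z)$ for $Y$, and represent $\omega$ by a curve in $\Sigma_g$. Identify $D$ with the space of homomorphisms $\rho$ to $\SU(2)$ from the fundamental group of the complement of a small disk about $z$. Set
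\[
\Lambda_\alpha=\{\rho\mid\rho(\alpha_k)=(-1)^{\alpha_k\cdot\omega}\text{ for all }k\},\qquad
\Lambda_\beta=\{\rho\mid\rho(\beta_k)=1\text{ for all }k\}.
\]
Both sets lie in $\mu^{-1}(1)$ and are equivariantly diffeomorphic to $\SU(2)^g$. Define
\[
L^F_\alpha=(\Lambda_\alpha\times O_F)/\SO(3),\qquad L^F_\beta=(\Lambda_\beta\times O_F)/\SO(3).
\]
These are copies of $(S^3)^g$ in $M^F_g$. For $F=S$ they are the Lagrangians of \cite[Sections 3.1 and 7.4]{horton}. Their Floer operator, with signs given by their unique spin structures, squares to zero, and
\[
\SI(Y,\omega)=\HF(L^S_\alpha,L^S_\beta).
\]
Since $L^S_\alpha$ and $L^S_\beta$ are Lagrangian, Lemma \ref{lem:delete} shows that $\Lambda_\alpha$ and $\Lambda_\beta$ are null. The same lemma then shows that $L^T_\alpha$ and $L^T_\beta$ are Lagrangian.

\subsection{Correspondences}

Define submanifolds of $Z_g$ by
\[
Q^F=\{[a,y_T,y_S]\mid y_{F'}\in O_{F'}\},\qquad H_\beta=\{[a,y_T,y_S]\mid a\in\Lambda_\beta\}.
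\]
Forgetting $y_{F'}$ makes $Q^F$ a bundle over $M^F_g$ with fiber $\SO(3)$. Forgetting $a$ makes $H_\beta$ a bundle over $Z_0$ with fiber $(S^3)^g$. Both are thus connected and orientable, with finite fundamental group. Using the inclusions and these projections, we regard them as correspondences
\[
Q^F\colon M^F_g\longrightarrow Z_g,\qquad H_\beta\colon Z_g\longrightarrow Z_0.
\]
On each of them, the bundles $\E$ pulled back from the two ends are canonically identified.

\begin{prop}\label{prop:corr}
$Q^F$ and $H_\beta$ are Lagrangian correspondences, and $[\Omega]=c_1$ on $M^T_g$.
\end{prop}

\begin{proof}
They are isotropic by Lemma \ref{lem:delete}, applied to $O_{F'}$ and to $\Lambda_\beta$. Their dimensions $6g+3$ and $3g+6$ are half of those of $M^F_g\times Z_g$ and $Z_g\times Z_0$.

It follows that $Q^T\subset Z_g$ is coisotropic with reduction $\pi\colon Q^T\to M^T_g$. So $TZ_g|_{Q^T}$ is the sum of $\pi^*TM^T_g$ and the complexification of a real bundle. Hence $\pi^*([\Omega]-c_1)=0$ in real cohomology. The fiber has $H^1(\SO(3);\R)=0$, so $\pi^*$ is injective in degree two.
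\end{proof}

When $g=0$, the two correspondences $Q^S$ and $Q^T$ are the \emph{same} Lagrangian
\[
P=(O_T\times O_S)/\SO(3)\subset Z_0.
\]
Both $t_S$ and $t_T$ are defined on $P$, and the transition function between them is a diffeomorphism $P\to\SO(3)$. For general $g$, put
\[
W_\alpha=(\Lambda_\alpha\times O_T\times O_S)/\SO(3)\subset Z_g,
\]
a copy of $(S^3)^g\times\SO(3)$, and define $W_\beta$ likewise.

\begin{prop}\label{prop:compose}
For both $F=S$ and $F=T$, the following geometric compositions are embedded:
\[
L^F_\alpha\circ Q^F=W_\alpha,\qquad Q^F\circ H_\beta=L^F_\beta\times P.
\]
\end{prop}

\begin{proof}
The first composition is transverse because $Q^F\to M^F_g$ is a submersion. The fiber product is the preimage of $L^F_\alpha$, which is the submanifold $W_\alpha$ of $Z_g$.

For the second, we have $Q^F\cap H_\beta=W_\beta$ in $Z_g$, and we must check that this intersection is transverse. Work in the level set, before dividing by $\SO(3)$. There $Q^F$ has codimension three and is given by $\Phi_{F'}=1$. At a point of $W_\beta$, the tangent space of $H_\beta$ contains all vectors $(0,\xi_T,\xi_S)$ with $d\Phi_T(\xi_T)+d\Phi_S(\xi_S)=0$. Both $d\Phi_T$ and $d\Phi_S$ are onto, so $d\Phi_{F'}$ is onto on this subspace. This proves transversality.

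Finally, fix $y_F$ by conjugation. This identifies $W_\beta$ with $\Lambda_\beta\times O_{F'}$, $L^F_\beta$ with $\Lambda_\beta$, and $P$ with $O_{F'}$. In these coordinates the projection $W_\beta\to L^F_\beta\times P$ is the identity.
\end{proof}

\section{A Floer Complex with Vanishing Differential}

In this section we work in
\[
Z_0=\{(U,V,C_1,C_2,C_3)\mid[U,V]C_1C_2C_3=-1\}/\SO(3).
\]

\subsection{A Lagrangian Sphere and an Involution}

Define a subset $K\subset Z_0$ and a symplectic involution $f$ of $Z_0$ by
\[
K=\{C_3U=1\},\qquad f[U,V,C_1,C_2,C_3]=[-U,V,-C_1,C_2,-C_3].
\]

\begin{lem}\label{lem:K}
$K$ is a Lagrangian $3$-sphere, and the following hold.
\begin{itemize}
\item[(1)] $K$ meets $P$ cleanly in a circle $c$, which generates $\pi_1(P)\cong\Z/2$.
\item[(2)] $f$ preserves $K$ and $P$, and its restriction to each is smoothly isotopic to the identity.
\item[(3)] $f$ acts on $c$ as a reflection.
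\end{itemize}
\end{lem}

\begin{proof}
In any group we have the identity
\begin{equation}\label{eq:word}
C_3\bigl([U,V]C_1C_2C_3\bigr)C_3^{-1}=[C_3U,V]\,(VC_3V^{-1})\,C_1C_2.
\end{equation}
Thus $(C_3U,V,VC_3V^{-1},C_1,C_2)$ is a second standard system of generators for the fundamental group of the thrice-punctured torus. By the Dehn-Nielsen-Baer theorem it differs from the first by a mapping class. Under the identification $Z_0\cong\scrR_{1,3}$, this mapping class carries $K$ to the handlebody Lagrangian $\{U=1\}$. Hence $K$ is a Lagrangian sphere.

By \eqref{eq:word}, each point of $K$ has a unique representative with $(VC_3V^{-1},C_1,C_2)=(\bfi,\bfj,\bfk)$. So $K$ is parametrized by
\[
\kappa(V)=[-V^{-1}\bfi V,\;V,\;\bfj,\;\bfk,\;V^{-1}\bfi V],\qquad V\in\SU(2).
\]
On this representative, $\Phi_T=(V^{-1}\bfi V)\bfi$. Now $P$ is cut out transversely in $Z_0$ by $\Phi_T=1$, and $V\mapsto V^{-1}\bfi V$ is the Hopf submersion onto $S^2$. Therefore the intersection is clean, and it is the Hopf fiber over $-\bfi$:
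\[
c=\{[\bfi,V,\bfj,\bfk,-\bfi]\mid V=\cos\phi\,\bfj+\sin\phi\,\bfk\}.
\]
Identify $P$ with $\SO(3)$ by normalizing $(C_1,C_2,C_3)=(\bfj,\bfk,-\bfi)$ and recording the frame $(U,V,UV)$. Then $c$ is one full turn about the $\bfi$-axis. This proves (1).

In both parametrizations, conjugation by $\bfk$ restores the normalization after $f$ is applied. On $K$ we obtain $f(\kappa(V))=\kappa(\bfk V\bfk^{-1})$, which is isotopic to the identity and acts on $c$ by $\phi\mapsto\pi-\phi$. On $P$ we obtain $(U,V)\mapsto(-\bfk U\bfk^{-1},\bfk V\bfk^{-1})$. This is a left translation of $\SO(3)$ composed with right translation by $\operatorname{diag}(-1,1,-1)$, so it is also isotopic to the identity.
\end{proof}

\subsection{Cancellation of Strips}\label{sect:perturb}

Extend the function $\sin\phi$ from $c$ to $Z_0$, and average the extension to make it $f$-invariant. Let $K'$ be the image of $K$ under its Hamiltonian flow for a small time $s>0$. By the local model for clean intersections \cite{pozniak}, $K'$ meets $P$ transversely in two points $x_0,x_1$ of opposite parity, which lie near $\kappa(\pm\bfk)$. The difference of their actions is
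\begin{equation}\label{eq:eta}
\eta=\pm2s+O(s^2).
\end{equation}
The involution $f$ preserves $K'$. Since it fixes $\kappa(\pm\bfk)$, it fixes both $x_0$ and $x_1$.

\begin{prop}\label{prop:vanishing}
For one of the two spin structures on $P$, the Floer operator on $\CF(P,K')=\Z x_0\oplus\Z x_1$ is zero. The same is true for relative spin structures with background bundle $TZ_0$.
\end{prop}

\begin{proof}
Fix a spin structure on $P$, and write $\partial x_0=n_0x_1$ and $\partial x_1=n_1x_0$. These integers do not depend on the regular almost complex structure $J$. Indeed, the continuation map between two choices preserves parity, so it is diagonal. By monotonicity, an index zero solution from $x_i$ to itself has zero area and is constant. The continuation map is therefore the identity. It commutes with $\partial$ whether or not $\partial^2=0$, since a bubble would lower the index by at least two.

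By Lemma \ref{lem:K}(2), $f$ preserves the orientations of $P$ and $K'$ and lifts to their spin structures. A choice of lifts gives an isomorphism
\[
\CF(P,K';J)\longrightarrow\CF(P,K';f_*J),\qquad x_i\longmapsto e_ix_i\quad(e_i=\pm1),
\]
which commutes with the Floer operators. Hence $n_i=e_0e_1n_i$ for $i=0,1$, and we are done if $e_0e_1=-1$.

Changing the spin structure on $P$ amounts to twisting by the nontrivial $\{\pm1\}$-local system $\ell$. Lift $f$ to $\ell$. The twist multiplies $e_i$ by the sign with which this lift acts on the fiber $\ell_{x_i}$. The product of these two signs is the monodromy of $\ell$ around $\gamma\cdot f(\gamma)^{-1}$, for any path $\gamma$ in $P$ from $x_0$ to $x_1$. Take $\gamma$ close to one half of $c$. By Lemma \ref{lem:K}(3), $f(\gamma)$ is close to the other half, so the loop is homotopic to $c$. By Lemma \ref{lem:K}(1) the monodromy is $-1$. Thus $e_0e_1=-1$ for one of the two spin structures.

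On an oriented Lagrangian $L$, the bundle $TZ_0|_L\cong TL\oplus TL$ has a canonical spin structure. Relative spin structures with background $TZ_0$ therefore correspond $f$-equivariantly to spin structures, and the same argument applies to them.
\end{proof}

\section{The Comparison Theorem}

For $g=0$ both groups in Theorem \ref{thm:comparison} are $\Z$, so we assume $g\geq1$. We use the terminology of Appendix \ref{sect:quilts}. Consider the two sequences of Lagrangian correspondences
\[
\uL^F\colon\quad \mathrm{pt}\xrightarrow{~L^F_\alpha~}M^F_g\xrightarrow{~Q^F~}Z_g\xrightarrow{~H_\beta~}Z_0\xrightarrow{~K'~}\mathrm{pt}.
\]
By Proposition \ref{prop:compose}, a single embedded composition turns $\uL^F$ into either of
\[
\uL^0=(W_\alpha,H_\beta,K'),\qquad \uL^F_\times=(L^F_\alpha,\;L^F_\beta\times P,\;K').
\]
The first of these does not depend on $F$, so we have a chain of embedded compositions
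\begin{equation}\label{eq:zigzag}
\uL^S_\times\longleftarrow\uL^S\longrightarrow\uL^0\longleftarrow\uL^T\longrightarrow\uL^T_\times.
\end{equation}

A quilted strip for $\uL^F_\times$ is a pair of independent strips, one in $M^F_g$ and one in $Z_0$. Since $L^F_\beta$ is $2$-connected, every relative spin structure on $L^F_\beta\times P$ is a product. If we place the Hamiltonian perturbation on $M^F_g$ alone, we therefore have
\begin{equation}\label{eq:tensor}
\CF(\uL^F_\times)=\cC^F\otimes\cB^F,\qquad\cC^F=\CF(L^F_\alpha,L^F_\beta),\quad\cB^F=\CF(P,K').
\end{equation}
The superscript on $\cB^F$ records that the spin structure on $P$ may depend on $F$.

\subsection{Signs}

We first show that there is some freedom in choosing the signs for $\cC^F$.

\begin{lem}\label{lem:signs}
The relatively graded homology of $\cC^S$ is the same for the background bundles $0$ and $\E$. The relatively graded homology of $\cC^T$ is the same for all coherent orientations. In all these cases $\partial^2=0$.
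\end{lem}

\begin{proof}
The ratio of two coherent orientations is a $\{\pm1\}$-valued function $\epsilon$ on homotopy classes of strips, multiplicative under concatenation. The Lagrangians are $2$-connected, so a class of strips from a generator to itself is an element $A\in\pi_2(M^F_g)$, and its index is $2c_1(A)$.

We claim that $\epsilon(A)=1$ when this index is zero. For $F=T$ this holds because $c_1$ is injective on $\pi_2(M^T_g)\cong\Z$. For $F=S$, the change of background gives $\epsilon(A)=(-1)^{w_2(\E)(A)}$ \cite[Chapter 8]{FOOO}, and $w_2(\E)\equiv c_1$ by \eqref{eq:stable}.

Fix a generator $y_*$, and form the $\Z$-graded group which is spanned in degree $n$ by those generators $y$ admitting a class $u$ of index $n$ from $y$ to $y_*$. This is a periodic repetition of the relatively graded chain group. By the claim, $y\mapsto\epsilon(u)y$ is a well-defined automorphism of it, and it intertwines the two Floer operators.

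Finally, $\partial^2=0$ on $\cC^S$ with background $0$ by \cite{horton}, and on $\cC^T$ because the minimal Maslov number is $4$ \cite[Theorem 1]{DFL}.
\end{proof}

\begin{lem}\label{lem:choice}
There are sign data on $\uL^S$ and $\uL^T$, with background bundle $0$ or $\E$ on each $M^F_g$, which induce the same sign datum on $\uL^0$ and for which $\cB^S$ has zero differential.
\end{lem}

\begin{proof}
Take the background bundles $0$ on $Z_0$ and $\E^{\oplus g}$ on $Z_g$. Since $TH_\beta\cong TZ_0\oplus\E^{\oplus g}$, the correspondence $H_\beta$ has a relative spin structure. We use the same one for both values of $F$. The $2$-connected manifolds $L^F_\alpha$ and $K'$ have unique relative spin structures for any background.

On $Q^F$, the bundle $\E$ is trivialized by $t_{F'}$, and $TQ^F\cong TM^F_g\oplus\E$. By \eqref{eq:stable}, all bundles involved are stably trivial on $Q^F$. So $Q^F$ has a relative spin structure $\sigma$ for the background $0$ on $M^F_g$. It also has the relative spin structure $\sigma\oplus t_{F'}$ for the background $\E$. We compare these two options.

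On $L^F_\alpha$ and $L^F_\beta$, the unique spin structure of $\E$ is the one given by $t_F$. Passing from the first option to the second therefore changes the induced structure on $W_\alpha$ by the difference between the spin structures $t_S$ and $t_T$ on $\E$. It changes the structure on the factor $P$ of $L^F_\beta\times P$ by the same difference. The transition function between $t_S$ and $t_T$ is a diffeomorphism $P\to\SO(3)$, so this difference is the nonzero element of
\[
H^1(W_\alpha;\F_2)\cong H^1(P;\F_2)\cong\F_2.
\]
Thus, for each $F$, we may prescribe either the structure on $P$ or the structure on $W_\alpha$.

For $F=S$, choose the option giving $P$ the structure of Proposition \ref{prop:vanishing}. This determines a structure on $W_\alpha$. For $F=T$, choose the option giving $W_\alpha$ that same structure.
\end{proof}

\subsection{A Cancellation Lemma}

Tensoring with $\Z x_0\oplus\Z x_1$ mixes the even and odd parts of a $\Z/2$-graded group. The next lemma separates them again.

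\begin{lem}\label{lem:cancel}
Let $\cK$ and $\cK'$ be $\Z$-graded chain complexes, each with a finite basis in every degree, and let each basis element be assigned a real number, its {\bf level}. Let $\varphi\colon\cK\to\cK'$ be a homotopy equivalence. Assume that the differentials, $\varphi$, its homotopy inverse, and the two homotopies do not raise levels. Suppose that $\cS\subset\R$ satisfies:
\begin{itemize}
\item[(1)] The basis elements of $\cK$ with level in $\cS$ span a subcomplex $\cU$.
\item[(2)] The basis elements of $\cK'$ with level outside $\cS$ span a subcomplex, with quotient $\cU'$.
\end{itemize}
Then the composite $\cU\to\cK\xrightarrow{\varphi}\cK'\to\cU'$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The level-preserving part of $\varphi$ is a homotopy equivalence of the associated graded complexes at each level. At a level in $\cS$, it equals the level-preserving part of the composite. At any other level, the associated graded complexes of $\cU$ and $\cU'$ are zero. So the mapping cone of the composite has acyclic associated graded complex. Every nonzero cycle in the cone is then homologous to zero or to a cycle of strictly lower top level. Only finitely many levels occur in each degree, so every cycle is a boundary.
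\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

\emph{Step 1: The choice of $K'$.} The unperturbed generalized intersection points of the five sequences in \eqref{eq:zigzag} are all identified with
\[
\mathcal I_0\sqcup\mathcal I_1,\qquad
\mathcal I_i=\{[a,y_T,y_S]\in Z_g\mid a\in\Lambda_\alpha\cap\Lambda_\beta,\ [y_T,y_S]=x_i\}.
\]
Normalize the five action functionals compatibly along \eqref{eq:zigzag}, so that they agree on this set. Let $\cS_i\subset\R$ be the preimage of the set of actions $\cA(\mathcal I_i)\subset\R/\Z$.

The compact real algebraic set $\Lambda_\alpha\cap\Lambda_\beta$ has finitely many components, each connected by piecewise smooth arcs. Hence the action of the pair $(L^S_\alpha,L^S_\beta)$ takes finitely many values in $\R/\Z$ on its intersection points. Computing in $\uL^S_\times$, we see that $\cA(\mathcal I_0)$ is a translate of this finite set, and that $\cS_1=\cS_0+\eta$. By \eqref{eq:eta}, we can fix $s$ so small that $\cS_0\cap\cS_1=\varnothing$. Choose $\delta>0$ smaller than the distance between any two distinct points of $\cS_0\cup\cS_1$.

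\emph{Step 2: The complex $\cB^T$.} Use the sign data of Lemma \ref{lem:choice}. By Lemma \ref{lem:signs} and \eqref{eq:tensor}, the disk invariant of $\uL^S_\times$ is zero. By Theorem \ref{thm:WW}, so are the disk invariants of all five sequences. As the disk invariant of $(L^T_\alpha,L^T_\beta)$ is zero, \eqref{eq:tensor} now shows that $\partial^2=0$ on $\cB^T$. Writing $\partial x_0=n_0x_1$ and $\partial x_1=n_1x_0$ in $\cB^T$, we get $n_0n_1=0$. Fix $i\in\{0,1\}$ such that $\partial x_{1-i}=0$ in $\cB^T$.

\emph{Step 3: Cancellation.} Let $\cK$ and $\cK'$ be the unrolled complexes of $\uL^S_\times$ and $\uL^T_\times$, defined with data as in \eqref{eq:tensor}. Apply Theorem \ref{thm:WW} to each of the four arrows of \eqref{eq:zigzag}, and use continuation maps to pass between the different choices of data. The result is a homotopy equivalence $\varphi\colon\cK\to\cK'$. By taking all the Hamiltonian perturbations small enough, we arrange the following:
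\begin{itemize}
\item $\varphi$, its homotopy inverse, and the homotopies raise the action by less than $\delta/3$.
\item For $j=0,1$, every basis element $y\otimes x_j$ of $\cK$ or $\cK'$ has action within $\delta/3$ of $\cS_j$.
\end{itemize}
The second condition is possible because perturbed intersection points approach unperturbed ones as the perturbation tends to zero.

Define the level of a basis element to be the point of $\cS_0\cup\cS_1$ nearest to its action. Our maps raise levels by less than $\delta$, so they do not raise levels at all. The basis elements with level in $\cS_i$ are exactly those of the form $y\otimes x_i$.

Since $\cB^S$ has zero differential, $\cC^S\otimes x_i$ is a subcomplex of $\cC^S\otimes\cB^S$. By Step 2, $\cC^T\otimes x_{1-i}$ is a subcomplex of $\cC^T\otimes\cB^T$, with quotient $\cC^T\otimes x_i$. Lemma \ref{lem:cancel}, with $\cS=\cS_i$, now gives a quasi-isomorphism from the unrolled complex of $\cC^S$ to that of $\cC^T$, up to a shift in degree. Taking homology in two consecutive degrees and applying Lemma \ref{lem:signs} completes the proof. \qed

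\subsection{Proof of Theorem \ref{thm:main}}

We use the following case of the main theorem of \cite{DFL}.

\begin{thm}[{\cite[Theorems 1 and 2]{DFL}}]\label{thm:DFL}
Let a closed, oriented $3$-manifold $N$ be the union of connected pieces $N_\alpha$, $N_\beta$ along a surface $\Sigma$ with two components. Let $E\to N$ be an $\SO(3)$-bundle which is nontrivial on both components. Suppose that the fundamental group of each piece is generated by that of one component of $\Sigma$. Then the flat connections on the pieces, after small perturbations, give embedded Lagrangians in the moduli space of flat connections on $E|_\Sigma$. For a suitable coherent orientation, their Floer homology is isomorphic to $I_*(N,E)$ as a relatively $\Z/4$-graded abelian group.
\end{thm}

Here $I_*(N,E)$ is the part of the $\Z/8$-graded instanton homology fixed by the degree four involution associated to a component of $\Sigma$.

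Let $N_\alpha$ and $N_\beta$ be the boundary connected sums of the two handlebodies of $Y$ with $[0,1]\times T^2$. Then $N=Y\#T^3$ and $\Sigma=\Sigma_{g+1}\sqcup T^2$, and $\pi_1(\Sigma_{g+1})$ surjects onto the fundamental group of each piece. Push $\omega$ into the $\alpha$-handlebody, and let $w_2(E)$ be dual to $\omega+[S^1\times\mathrm{pt}]$. With these choices $I_*(N,E)$ is $I^\#(Y,\omega)$.

The moduli space of $\Sigma$ is $M^T_g\times M^T_0=M^T_g$. By the Seifert-Van Kampen theorem, the flat connections on the two pieces form $L^T_\alpha$ and $L^T_\beta$. They are cut out transversely: each piece retracts to a wedge of $T^2$ with circles, and the second cohomology of $T^2$ with adjoint coefficients vanishes at $O_T$. Small perturbations therefore move them by Lagrangian isotopies, which are Hamiltonian since $H^1((S^3)^g;\R)=0$. Theorem \ref{thm:DFL}, Lemma \ref{lem:signs}, and Theorem \ref{thm:comparison} give
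\[
I^\#(Y,\omega)\cong\HF(L^T_\alpha,L^T_\beta)\cong\HF(L^S_\alpha,L^S_\beta)=\SI(Y,\omega),
\]
as required. \qed

\section{Computations}\label{sect:computations}

Every computation of framed instanton homology groups is now a computation of Floer homology in $\scrR_{g,3}$. We give two examples.

\begin{cor}
For each knot $J\subset S^3$ there are integers $r_0(J)$ and $\nu^\sharp(J)$ such that
\[
\rk\SI(S^3_{p/q}(J))=q\,r_0(J)+|p-q\,\nu^\sharp(J)|
\]
for all coprime integers $p\neq0$ and $q>0$.
\end{cor}

\begin{proof}
Baldwin and Sivek prove this formula for $I^\#$ in \cite[Theorem 1.1]{BS}.
\end{proof}

\begin{cor}
The symplectic instanton homology of the Poincar\'e homology sphere has $2$-torsion. In particular, this manifold is not an instanton $L$-space in the sense of \cite[Section 9.4]{horton}, and $\SI$ is not isomorphic to the Heegaard Floer group $\widehat{\HF}$ over $\Z$.
\end{cor}

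\begin{proof}
Bhat \cite[Theorem 1.5]{bhat} shows that $I^\#$ of this manifold has $2$-torsion, whereas its $\widehat{\HF}$ is $\Z$.
\end{proof}

\appendix

\section{Quilted Floer Homology and the Action Filtration}\label{sect:quilts}

This Appendix states the results on quilts which are used above. None of them is new. We consider sequences
\[
\uL\colon\quad\mathrm{pt}=M_0\xrightarrow{~L_1~}M_1\xrightarrow{~L_2~}\cdots\xrightarrow{~L_r~}M_r=\mathrm{pt},
\]
where each $M_j$ is a closed, simply connected symplectic manifold with $[\Omega]=c_1$, and each $L_j\subset M_{j-1}^-\times M_j$ is a closed, connected, oriented Lagrangian with finite fundamental group. Such a sequence is monotone for Floer theory, and all its Maslov numbers are even. The composition $L_j\circ L_{j+1}$ is {\bf embedded} if the fiber product $L_j\times_{M_j}L_{j+1}$ is transverse and projects injectively to $M_{j-1}\times M_{j+1}$.

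\subsection{The Floer Operator}

A {\bf sign datum} on $\uL$ consists of oriented real vector bundles $E_j\to M_j$, the {\bf background bundles}, and a relative spin structure on each $L_j$. We take the latter to be a spin structure on
\[
TL_j\oplus TM_j\oplus E_{j-1}\oplus E_j.
\]
For an embedded composition we have $TL_j\oplus TL_{j+1}\cong T(L_j\circ L_{j+1})\oplus TM_j$. Adding the two spin structures and cancelling the canonical ones on $TM_j\oplus TM_j$ and $E_j\oplus E_j$ gives the {\bf induced} sign datum on the shorter sequence.

\begin{rem}
Conventions in the literature differ by replacing some of the $E_j$ with $E_j\oplus TM_j$. Our argument is insensitive to this. Lemma \ref{lem:signs} covers both resulting background classes on $M^F_g$, Proposition \ref{prop:vanishing} covers both on $Z_0$, and on $Z_g$ one takes whichever multiple of $w_2(\E)$ makes $H_\beta$ relatively spin.
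\end{rem}

A choice of Hamiltonians, almost complex structures, and strip widths on the $M_j$ gives, when it is regular, a $\Z/2$-graded free abelian group $\CF(\uL)$ and an operator $\partial$ counting quilted strips of index one \cite{WWquilted,WWconstant,WWorient}. It satisfies $\partial^2=w(\uL)\cdot\mathrm{id}$. The {\bf disk invariant} $w(\uL)\in\Z$ is a signed count of Maslov index two disks, and depends only on $\uL$ and its sign datum \cite[Section 4]{WWtangles}. When it vanishes, continuation maps are homotopy equivalences between the complexes for different choices.

\subsection{Actions}

Let $e(u)$ be the total symplectic area of a quilted strip $u$ from $y$ to $y'$, including the usual Hamiltonian terms at the ends. When $u$ solves Floer's equation, $e(u)$ is its energy. A strip which closes up has area equal to half its Maslov index, an integer. So there is an {\bf action functional} $\cA$ with values in $\R/\Z$, unique up to a constant, such that $\cA(y)-\cA(y')\equiv e(u)$. It is defined on all generalized paths, in particular on degenerate intersection points.

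When $w(\uL)=0$, the {\bf unrolled complex} is the $\Z$-graded complex spanned in degree $n$ by the pairs $(y,n)$, with $y$ a generator of the same parity as $n$. Its homology in degree $n$ is the part of $\HF(\uL)$ of that parity. Lift $\cA$ to a real function of these pairs by requiring
\begin{equation}\label{eq:action}
\cA(y,n)-\cA(y',n')=e(u)+\tfrac12(n-n'-\ind u).
\end{equation}
By monotonicity, the right side does not depend on $u$. The differential strictly lowers this action.

Given two choices of data, we normalize their actions by imposing \eqref{eq:action} for continuation strips as well. A change of almost complex structures or widths does not affect the identity between area and energy. The standard energy estimate therefore shows that continuation maps, and the homotopies making them mutually inverse, raise the action by at most a fixed multiple of the $C^0$-norms of the Hamiltonians.

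\subsection{Geometric Composition}

Suppose that $\uL'$ is obtained from $\uL$ by an embedded composition at $M_j$, and give it the induced sign datum. A generalized path for $\uL'$ lifts uniquely to one for $\uL$ whose component in $M_j$ is constant. This identifies the generalized intersection points. The corresponding lift of strips preserves area and index \cite[Section 2.1]{WWcomposition}, so the actions may be normalized to agree.

\begin{thm}[Wehrheim-Woodward]\label{thm:WW}
For a dense set of Hamiltonian perturbations of $\uL'$, there are almost complex structures with the following property. If the strip in $M_j$ is given the zero Hamiltonian and a sufficiently small width, then the identification of generators is an isomorphism $\CF(\uL)\to\CF(\uL')$ intertwining the Floer operators over $\Z$. In particular $w(\uL)=w(\uL')$.
\end{thm}

The bijection of moduli spaces is proved in \cite{WWcomposition}; see also \cite[Theorem 5.4.1]{WWquilted} and, for transversality, \cite{WWconstant}. The case of minimal Maslov number two is \cite[Theorem 4.6]{WWtangles}, and the signs are compared in \cite{WWorient}. The last assertion follows by choosing a perturbation for which there is at least one generator.

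\end{document}
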